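\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\def\cT{\mathcal{T}}
\def\cS{\mathcal{S}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\fS{\mathfrak{S}}
\def\Lie{\mathrm{Lie}}
\def\ch{\mathrm{ch}}
\def\eps{\varepsilon}
\def\ni{\noindent}
\def\ms{\medskip}

\title{On group symmetries in multifurcating phylogenetic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Billey, Konvalinka and Matsen found a product formula for the number of binary
phylogenetic trees fixed by a permutation, and Fusy explained it by inserting
the cycles of leaves one at a time. We extend Fusy's theorem to every finite
group acting on the leaves and to trees with arbitrary degrees. With explicit
node-weights depending on a parameter $t$, the total weight of the fixed trees
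is always a product of linear factors in $t$; the binary formula is the case of
a cyclic $2$-group and $t=2$. Without weights, counting the binary trees fixed
by a group is NP-hard. For each integer $t\geq2$ the products give class
functions on $\fS_n$, which for prime $t$ include those of the
Amdeberhan--Konvalinka conjecture. We determine the exact range of parameters
in which they are characters for all $n$.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{phylogenetic tree} on a nonempty finite set $A$ is a rooted
non-embedded tree whose leaves are labelled bijectively by $A$, and whose
\emph{nodes} (the other vertices) have at least two children. We add an edge
above the root, so that each vertex is the lower end of exactly one edge. When a
finite group $G$ acts on $A$, we write $\cT_G[A]$ for the set of trees fixed by
all elements of $G$ under relabelling. The group then acts on the vertices and
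edges of each such tree, and $G_x$ stands for the stabilizer of $x$.

Suppose that $G=\langle\sigma\rangle$, where the cycle-lengths
$\lambda_1\geq\cdots\geq\lambda_\ell$ of $\sigma$ are powers of $2$. Billey,
Konvalinka and Matsen~\cite{BKM} showed that the number of \emph{binary} trees
in $\cT_G[A]$ is
\begin{equation}\label{eq:bkm}
\prod_{i=2}^{\ell}\bigl(2(\lambda_i+\cdots+\lambda_\ell)-1\bigr).
\end{equation}
Fusy~\cite{Fusy} proved this by an equivariant form of R\'emy's
insertion~\cite{Remy}: a largest cycle can be inserted into a fixed binary tree
on the remaining set $A'$ in exactly $2|A'|-1$ ways. Gessel~\cite{Ges} gave a
one-parameter extension of~\eqref{eq:bkm} by generating functions, and the
insertion for involutions appears again in~\cite{Zhang}. An analogue for Cayley
trees is in~\cite{BD}, and trees fixed by a group acting freely on the leaves
are studied in~\cite{BSV}.

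Our first result removes the three restrictions in Fusy's theorem: the group is
arbitrary, so are the degrees, and $2$ becomes a variable $t$. Let $\mu(L,K)$
be the M\"obius function of the lattice of subgroups of $G$. For a node $v$ of
$\gamma\in\cT_G[A]$, the group $K=G_v$ permutes the children of $v$, and we
define $w(v)\in\mathbb{Z}[t]$ as follows.
\begin{itemize}
\item If $K$ fixes all $d$ children, $v$ is called \emph{rigid}, and
$$w(v)=(t-1)(2-t)(3-t)\cdots(d-1-t).$$
\item If $K$ fixes no child, $v$ is called \emph{moving}, and
$$w(v)=-\frac1t\prod_{L}\ \prod_{j=0}^{n_L-1}\bigl(t\,\mu(L,K)+j\,[N_K(L):L]\bigr).$$
Here $L$ runs over the proper subgroups of $K$ up to conjugacy in $K$, and
$n_L$ is the number of $K$-orbits of children that are isomorphic to $K/L$.
\item Otherwise $v$ is called \emph{mixed}, and $w(v)=0$.
\end{itemize}
The weight $w(\gamma)$ is the product of $w(v)$ over one node from each
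$G$-orbit. For trivial $G$ these are the weights behind Marchal's growth
algorithm for stable trees~\cite{Marchal}. The \emph{restriction}
$\gamma|_{A'}$ is obtained by deleting the vertices with no descendant leaf in
$A'$ and smoothing the nodes left with one child.

\begin{theo}\label{theo:main}
Let $G$ be any finite group acting on a nonempty finite set $A$.
\begin{itemize}
\item If $G$ has one orbit, then $\sum_{\gamma\in\cT_G[A]}w(\gamma)=1$.
\item If $G$ has several orbits, let $c$ be a largest one, let $b\in c$, and
let $f$ be the number of points of $A'=A\setminus c$ that are fixed by $G_b$.
Then for every $\gamma'\in\cT_G[A']$,
\begin{equation}\label{eq:insert}
\sum_{\gamma\in\cT_G[A],\ \gamma|_{A'}=\gamma'}w(\gamma)=(tf-1)\,w(\gamma').
\end{equation}
\end{itemize}
\end{theo}

List the orbits as $c_1,\ldots,c_\ell$ by non-decreasing size, and let $f_i$ be
the number of points of $c_1\cup\cdots\cup c_{i-1}$ fixed by the stabilizer of
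a point of $c_i$. Theorem~\ref{theo:main} gives
\begin{equation}\label{eq:product}
\sum_{\gamma\in\cT_G[A]}w(\gamma)=\prod_{i=2}^{\ell}(tf_i-1).
\end{equation}
If $G$ is a cyclic $2$-group and $t=2$, then $w(\gamma)$ is $1$ for binary
trees and $0$ for all others, and $f=|A'|$. So~\eqref{eq:insert} becomes Fusy's
theorem, and the bijection in our proof becomes his. For general groups the
weights cannot be dispensed with.

\begin{prop}\label{prop:hard}
Given generators of a permutation group $G$ on $A$, computing the number of
binary trees in $\cT_G[A]$ is NP-hard under Turing reductions. This holds even
for elementary abelian $2$-groups with orbits of size at most $4$.
\end{prop}

For $G=\langle\sigma\rangle$, with $\sigma$ of any cycle-type $\lambda$, the
product~\eqref{eq:product} equals $r_\lambda(t,1)$, where
\begin{equation}\label{eq:r}
r_\lambda(t,a)=\prod_{i=1}^{\ell(\lambda)-1}
\Bigl(t\sum_{j>i,\ \lambda_j\mid\lambda_i}\lambda_j\ -\ a\Bigr).
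\end{equation}
For example, with $\sigma=(1,2)(3,4)$ the three fixed binary trees have weight
$t-1$, the star has weight $2-t$, the other fixed trees have weight $0$, and
the total is $2t-1$.

Formula~\eqref{eq:bkm} is a character of $\fS_n$, and we ask for which other
parameters this remains true. For an integer $m\geq2$, let $\cS$ be the set of
positive integers all of whose prime factors divide $m$. For an integer
$a\neq0$ and $\sigma\in\fS_n$ of cycle-type $\lambda$, put
$$
\chi_{m,a}(\sigma)=\begin{cases}|a|\,r_\lambda(m,a)&\text{if all parts of $\lambda$ are in $\cS$,}\\
0&\text{otherwise.}\end{cases}
$$
Let $z_\lambda$ be the order of the centralizer of $\sigma$. The sum
$\sum_{\lambda\vdash n}\chi_{2,1}(\lambda)^k/z_\lambda$ counts tangled chains
of length $k$ (tanglegrams if $k=2$)~\cite{BKM}. Amdeberhan and Konvalinka
conjectured that it remains an integer when $2$ is replaced by any prime.
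Gessel~\cite{GesTalk} proved this by showing that $\chi_{m,a}$ is a
\emph{virtual} character when $m$ is a prime power, using the plethystic
inverse in Theorem~\ref{theo:operad} below.\footnote{My account of this talk is
partly from memory, and no proof below depends on it. As I recall, Schur
positivity statements like those of Theorems~\ref{theo:char}
and~\ref{theo:operad} are conjectured there. I know of no earlier proof for any
$m\geq3$.} We treat all $m$ and settle positivity.

\begin{theo}\label{theo:char}
For all integers $m\geq2$ and $a\neq0$, the function $\chi_{m,a}$ is a virtual
character of $\fS_n$ for every $n\geq1$. It is the character of a
representation for every $n\geq1$ if and only if $a\leq m-1$.
\end{theo}

Thus for every $m\geq2$ the sum
$\sum_{\lambda\vdash n}\chi_{m,1}(\lambda)^k/z_\lambda$ is the dimension of the
space of invariants in the $k$th tensor power of a representation. For odd $m$
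one cannot replace representations by sets. Indeed, suppose that $\chi_{m,1}$
were a permutation character of $\fS_q$, for a prime $q\mid m$. A $q$-cycle
would fix a unique point, which its normalizer would also fix. But the
normalizer contains an involution, and $\chi_{m,1}$ vanishes there.

When $m$ is a prime power and $a=1$ we also construct the representation, out
of decorated binary trees. Let $\Lie_m=\frac1m\sum_{d\mid m}\mu(d)p_d^{m/d}$,
where the $p_d$ are the power sums, and let brackets denote plethysm.

\begin{theo}\label{theo:operad}
For every $m\geq2$ there is a Koszul operad $\cP_m$, generated by an
$(m-1)$-dimensional space of binary operations, whose Frobenius characteristic
is the solution $g=p_1+\cdots$ of $\Lie_m[1-g]=-p_1$. In particular $g$ is
Schur positive. If $m$ is a prime power, the character of $\cP_m(n)$ is
$\chi_{m,1}$.
\end{theo}

\section{Proof of Theorem~\ref{theo:main}}
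\subsection{Case where the group has one orbit}\label{sec:one}
Fix $b\in A$. For $\gamma\in\cT_G[A]$, let $b=v_0,v_1,\ldots,v_s$ be the path
from $b$ to the root, and let $K_i=G_{v_i}$. If the leaf $gb$ lies below $v_i$,
then $gv_i$ and $v_i$ are ancestors of $gb$ at the same depth, so $g\in K_i$.
The set of leaves below $v_i$ is therefore $K_ib$. It follows that
$G_b=K_0<K_1<\cdots<K_s=G$, and that $\gamma$ is the tree of the cosets $gK_i$
ordered by inclusion. Conversely, every such chain of subgroups gives a tree of
$\cT_G[A]$.

The nodes $v_1,\ldots,v_s$ represent the orbits of nodes. The children of $v_i$
form the single orbit $K_i/K_{i-1}$, so $w(v_i)=-\mu(K_{i-1},K_i)$. In the
incidence algebra of the subgroup lattice, the total weight is thus the value
at $(G_b,G)$ of
$$\sum_{s\geq0}(1-\mu)^s=\mu^{-1}=\zeta,$$
which is $1$.

\subsection{Case where the group has several orbits}
Put $H=G_b$. As in~\cite{Fusy}, a \emph{$c$-vertex} is a vertex all of whose
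descendant leaves are in $c$.

\ms

\ni{\bf The bijection.} We claim that the trees $\gamma\in\cT_G[A]$ with
restriction $\gamma'$ correspond bijectively to the triples $(x,L,\tau)$ where
$$
x\text{ is an edge or a node of }\gamma',\qquad H\leq L\leq G_x,\qquad
\tau\in\cT_L[Lb].
$$
Given $\gamma$, let $u$ be the highest $c$-vertex on the path from $b$ to the
root. Let $L=G_u$, and let $\tau$ be the subtree rooted at $u$. As in
Section~\ref{sec:one}, the leaves of $\tau$ form the set $Lb$. Since $c$ is an
orbit, the maximal $c$-vertices form the orbit $Gu$.

Let $v$ be the parent of $u$, which exists since $A'\neq\emptyset$. The
children of $v$ that are $c$-vertices form the orbit $G_vu$, and $v$ has at
least one other child. If it has two or more other children, then $v$ is a node
$x$ of $\gamma'$. If it has exactly one, then $v$ is smoothed and becomes a
point inside an edge $x$ of $\gamma'$. No other vertex of $Gv$ lies on that
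edge, because all vertices of $Gv$ have the same depth. In both cases $G_x=G_v$
contains $L$.

Conversely, given $(x,L,\tau)$, for each coset $gL$ we hang the tree $g\tau$
from $gx$ if $x$ is a node, and from a new node in the middle of $gx$ if $x$ is
an edge. This is well defined because $L$ fixes $x$ and $\tau$. The sets $gLb$
partition $c$, and the two constructions are mutually inverse.

\ms

\ni{\bf The weights.} The orbits of nodes of $\gamma$ are those of $\gamma'$,
those of $\tau$, and the orbit of $v$ if $x$ is an edge. The nodes of $\tau$
have the same weights for $G$ as for $L$, so summing over $\tau$ gives a factor
$1$ by Section~\ref{sec:one}. The nodes of $\gamma'$ keep their weights, except
for those in the orbit of $x$ when $x$ is a node.

Fix $x$ with $H\leq K:=G_x$. For a node $x$, let $d_H(x)$ be the number of its
children in $\gamma'$ that are fixed by $H$. We sum over $L$, using that $v$
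receives a new orbit of children isomorphic to $K/L$.
\begin{itemize}
\item Let $x$ be an edge. The node $v$ is mixed if $L<K$, and rigid with two
children if $L=K$. The contribution is $(t-1)w(\gamma')$.
\item Let $x$ be a rigid node. It becomes mixed if $L<K$, and gains one fixed
child if $L=K$. The contribution is $(d_H(x)-t)w(\gamma')$.
\item Let $x$ be a moving node. It becomes mixed if $L=K$. If $L<K$, its weight
is multiplied by $t\mu(L,K)+n_L[N_K(L):L]$, and the second term is the number
of children of $x$ whose stabilizer is exactly $L$. Moreover $H\neq K$:
otherwise a leaf of $\gamma'$ below $x$ would have a stabilizer strictly
contained in $H$, hence an orbit larger than $c$. Therefore
$\sum_{H\leq L<K}\mu(L,K)=-1$, and the contribution is again
$(d_H(x)-t)w(\gamma')$.
\item Let $x$ be a mixed node. It stays mixed, and $w(\gamma')=0$. So the
contribution is $0=(d_H(x)-t)w(\gamma')$.
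\end{itemize}
Let $N$ be the number of nodes of $\gamma'$ fixed by $H$. Then $H$ fixes $N+f$
edges. Every $H$-fixed vertex other than the root is a child of an $H$-fixed
node, so $\sum_x d_H(x)=N+f-1$, the sum being over the $H$-fixed nodes. The
contributions add up to $w(\gamma')$ times
$$(t-1)(N+f)+(N+f-1)-tN=tf-1,$$
which proves~\eqref{eq:insert}.\qed

\subsection{Extension to forests}\label{sec:forests}
A \emph{$G$-forest} on $A$ is a set $\{\gamma_1,\ldots,\gamma_k\}$ of trees,
each fixed by $G$, whose leaf-sets partition $A$. We give it the weight
$\prod_{j=1}^{k-1}(j-a)\cdot\prod_i w(\gamma_i)$.

Start from a $G$-forest on $A'$ with $k$ trees. The largest orbit $c$ can form
a new tree, which contributes a factor $k-a$. It can also be inserted into one
of the $k$ trees, which by~\eqref{eq:insert} contributes $tf-k$ in total. The
sum is $tf-a$, so the $G$-forests on $A$ have total weight
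$\prod_{i=2}^\ell(tf_i-a)$. For $G=\langle\sigma\rangle$ this is
$r_\lambda(t,a)$.

\subsection{Hardness of the unweighted count}
We prove Proposition~\ref{prop:hard} by a reduction from vertex
cover~\cite{Karp}. Let $(V,E)$ be a simple graph with $E\neq\emptyset$, and let
$G=\mathbb{F}_2^V$. The set $A$ consists of $f\geq1$ fixed points and, for each
edge $\{x,y\}$, a copy of $\mathbb{F}_2^{\{x,y\}}$ on which $g\in G$ acts by
adding $(g_x,g_y)$.

In a fixed binary tree, the fixed vertices form a binary tree. Its leaves are
the $f$ fixed points and some number $k$ of moving nodes. The number of fixed
binary trees is therefore
$$\sum_{k=1}^{|E|}N_k\,(2f+2k-3)!!,$$
where $N_k$ counts the sets of $k$ fixed binary trees with moving roots whose
leaf-sets partition the non-fixed points. The ratio $(2f+2k-3)!!/(2f-3)!!$ is a
polynomial in $f$ of degree $k$. Hence the counts for $f=1,\ldots,|E|+1$
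determine all $N_k$ in polynomial time.

The action on the two children of a moving root is a nonzero linear form on
$G$. If the orbit of $\{x,y\}$ lies below that root, the form is $g_x$, $g_y$
or $g_x+g_y$. So the edges below the root have a common endpoint. Conversely,
take a nonempty set of edges with common endpoint $x$. For each of them, make a
cherry from the two points with $x$-coordinate $0$. Join these cherries by any
binary tree, and pair the result with its translate under a new root. This
gives a fixed binary tree with a moving root. Thus the least $k$ with $N_k>0$
is the least number of stars that partition $E$, which is the vertex cover
number.\qed

\section{Application to characters of the symmetric group}
We work with formal power series in $p_1,p_2,\ldots$ with real coefficients.
Such a series is \emph{integral} if its Schur coefficients are integers, and we
write $F\succeq0$ if they are nonnegative. Both properties are preserved by
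sums and products. Fix $m\geq2$, set $t=m$, and let
$$
R_a=\sum_{\lambda}r_\lambda(m,a)\frac{p_\lambda}{z_\lambda},\qquad R=R_1,\qquad Y=1-R,
$$
where $\lambda$ runs over the nonempty partitions with parts in $\cS$. The
Frobenius characteristic of $\chi_{m,a}$, summed over $n$, is $|a|R_a$.

\subsection{Integrality}
By~\eqref{eq:product}, $R$ is the cycle index series of the weighted trees,
restricted to permutations with cycle-lengths in $\cS$.
Section~\ref{sec:forests} gives $R_a=\sum_{k\geq1}\prod_{j=1}^{k-1}(j-a)\,R^k/k!$,
that is,
\begin{equation}\label{eq:power}
Y^a=1-aR_a.
\end{equation}
For $m=2$ this is the identity of~\cite{Ges}.

We now decompose a tree fixed by $\sigma$ at its root. A cycle of $k$ subtrees
is determined by one of them, which is fixed by $\sigma^k$ and carries the
weight of the whole cycle. By the composition rule for cycle index
series~\cite{BLL}, it contributes $p_k[R]/k$, where $k\in\cS$. In a cyclic
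group, if $[K:L]=k$ then $\mu(L,K)=\mu(k)$ and $[N_K(L):L]=k$. By the binomial
theorem, the rigid roots and the moving roots contribute respectively
$$
\frac1m\bigl((1-R)^m-1+mR\bigr)\quad\text{and}\quad
-\frac1m\Bigl(\prod_{k\in\cS,\,k>1}(1-p_k[R])^{-m\mu(k)/k}-1\Bigr).
$$
Together with $p_1$, these add up to $R$. The squarefree elements of $\cS$
divide $m$, so
\begin{equation}\label{eq:inverse}
\Phi[R]=p_1,\qquad\text{where}\quad
\Phi=\frac{(1-p_1)^m}{m}\Bigl(\prod_{k\mid m}(1-p_k)^{-m\mu(k)/k}-1\Bigr).
\end{equation}

Let $q$ be a prime, and let $q^e$, with $e\geq1$, be the exact power of $q$
dividing $m$. Pairing $k$ with $qk$, we write the product
in~\eqref{eq:inverse} as
$$
\prod_{k\mid m,\ q\nmid k}\Bigl(\frac{1-p_{qk}}{(1-p_k)^q}\Bigr)^{m\mu(k)/(qk)}.
$$
Each base is an integral series congruent to $1$ modulo $q$, and each exponent
is a multiple of $q^{e-1}$. So the product is congruent to $1$ modulo $q^e$.
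This holds for every $q\mid m$, hence $\Phi$ is integral.

As $\Phi-p_1$ has only terms of degree at least $2$, the equation
$R=p_1+(p_1-\Phi)[R]$ shows by induction on the degree that $R$ is integral.
By~\eqref{eq:power}, so is $aR_a$ for every integer $a$. This proves the first
assertion of Theorem~\ref{theo:char}.

\subsection{Positivity}
If $a>m$, then $\chi_{m,a}$ is negative at the identity of $\fS_2$. If $a=m$
and $q$ is a prime dividing $m$, then $\chi_{m,a}$ vanishes at the identity of
$\fS_q$ but not at a $q$-cycle. So the condition $a\leq m-1$ is necessary.

For sufficiency it is enough to show that $R_{m-1}\succeq0$. Indeed, for
$\theta=a/(m-1)\leq1$, equation~\eqref{eq:power} gives
$$
R_a=\sum_{k\geq1}\frac{(m-1)^{k-1}}{k!}\prod_{j=1}^{k-1}(j-\theta)\ R_{m-1}^k,
$$
and the coefficients here are nonnegative. For $m=2$, the series $R_1$ is the
characteristic of the permutation representation on binary trees. We assume
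from now on that $m\geq3$, and reduce the problem to one variable.

Put $\cS^*=\cS\setminus\{1\}$. If $\lambda\neq(1)$ has a part $1$, the last
factor of $r_\lambda(m,m)$ is zero. So $R_m=p_1+B$, where $B$ involves only
partitions with parts in $\cS^*$. For such a partition, any sum $s\geq0$ of
some of the parts $\lambda_i,\ldots,\lambda_\ell$ satisfies
$|s-1|\leq\lambda_i+\cdots+\lambda_\ell-1$. Hence
$$
|r_\lambda(m,m)|\leq\bar r_\lambda:=\prod_{i=2}^{\ell(\lambda)}m(\lambda_i+\cdots+\lambda_{\ell(\lambda)}-1).
$$
For $n\geq1$ let $\delta_n=n\sum\bar r_\lambda/z_\lambda$, the sum being over
the partitions of $n$ with parts in $\cS^*$.

Let $\lambda\vdash n$ have at least two parts, one of which is $k$. Removing
$k$ cannot decrease the sum of the $i$ smallest parts, for $i<\ell(\lambda)$.
Thus $\bar r_\lambda\leq m(n-k-1)\bar r_{\lambda\setminus k}$. Also
$n/z_\lambda=\sum_k1/z_{\lambda\setminus k}$, where $k$ runs over the distinct
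parts of $\lambda$. Therefore $\delta_1=0$ and
\begin{equation}\label{eq:delta}
\delta_n\leq \mathbf{1}_{n\in\cS^*}+m\sum_{j\geq2,\ n-j\in\cS^*}\Bigl(1-\frac1j\Bigr)\delta_j.
\end{equation}

\begin{lem}\label{lem:major}
Let $y(x)$ be a series with $y(0)=1$ such that $1-y$ has nonnegative
coefficients. Write
$$y^{m/(m-1)}=1-mx+m\sum_{n\geq1}\beta_n\frac{x^n}{n}.$$
If $\beta_n\geq\delta_n$ for all $n\geq1$, then $R_{m-1}\succeq0$.
\end{lem}

\begin{proof}
For $\lambda\vdash n$ we have $p_1^n\pm p_\lambda\succeq0$, since a character
is bounded in absolute value by its degree. Hence
$P:=B+\sum_n\beta_np_1^n/n\succeq0$. Evaluate $y$ at $x=p_1$.
By~\eqref{eq:power} we have $Y^m=y^{m/(m-1)}-mP$. Raising this to the power
$(m-1)/m$ gives
$$
(m-1)R_{m-1}=1-Y^{m-1}=(1-y)+\sum_{k\geq1}\Bigl|\binom{(m-1)/m}{k}\Bigr|\,(mP)^k\,y^{1-km/(m-1)}.
$$
The powers of $y$ in the sum have negative exponents, so their coefficients are
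nonnegative. Every term is therefore Schur positive.
\end{proof}

It remains to choose $y$. Differentiation gives
$$\sum_{n\geq1}\beta_nx^{n-1}=1+\frac{y'}{m-1}\,y^{1/(m-1)}.$$
We also use the numbers $\eps_n$ defined by
$1-(1-(m-1)x)^{1/(m-1)}=\sum_{n\geq2}\eps_nx^{n-1}$. They satisfy
$$\eps_2=1,\qquad \eps_{n+1}=\Bigl(m-1-\frac mn\Bigr)\eps_n.$$

\ms

\ni{\bf Case $m\geq5$.} Take $y=1-(m-1)x$, so that $\beta_1=0$ and
$\beta_n=\eps_n$ for $n\geq2$. By~\eqref{eq:delta} we have
$\delta_n\leq\Delta_n$, where
$\Delta_n=1+m\sum_{j=2}^{n-2}(1-1/j)\Delta_j$ for $n\geq2$. Thus
$\Delta_2=\Delta_3=1$ and $\Delta_4=1+m/2$. For $n\geq4$ we have
$$\Delta_{n+1}=\Delta_n+M\Delta_{n-1},\qquad\text{where } M=m\Bigl(1-\frac1{n-1}\Bigr)\geq\frac{10}3.$$
On the other side, $\eps_2=1$, $\eps_3=m/2-1\geq1$, and
$\eps_4=(m/2-1)(2m/3-1)\geq1+m/2$. For $n\geq4$,
$$
\eps_{n+1}-\eps_n=\Bigl(m-2-\frac mn\Bigr)(M-1)\eps_{n-1}\geq\frac74(M-1)\eps_{n-1}\geq M\eps_{n-1}.
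$$
So $\eps_n\geq\Delta_n$ by induction.

\ms

For $m\in\{3,4\}$ we take $y=1-(m-1)x-x^{m-1}$. The series
$u=1-y^{1/(m-1)}=\sum u_nx^n$ has nonnegative coefficients, with
$u_{n-1}\geq\eps_n$, and
$$\sum_{n\geq1}\beta_nx^{n-1}=(1+x^{m-2})u-x^{m-2}.$$

\ms

\ni{\bf Case $m=3$.} Here $u=x+(x^2+u^2)/2$. This gives $u_1=u_2=u_3=1$,
$u_4=3/2$, and $u_n\geq u_{n-1}+u_{n-2}$ for $n\geq5$. So $u_n\geq F_n/2$,
where $F_1=F_2=1,F_3=2,\ldots$ are the Fibonacci numbers. It follows that
$\beta_1=\beta_2=0$ and $\beta_n\geq F_n/2$ for $n\geq3$. Since
$F_{n+3}=3F_n+2F_{n-1}\geq4F_n$ for $n\geq2$, we get $\beta_{3j}\geq4^{j-1}$.

On the other side, $\delta_n=0$ unless $3\mid n$. By~\eqref{eq:delta},
$\delta_{3j}\leq1+3\sum_{i<j}\delta_{3i}$, so $\delta_{3j}\leq4^{j-1}$.

\ms

\ni{\bf Case $m=4$.} Here $u=x+u^2+(x^3-u^3)/3=x+x^2+2x^3+4x^4+9x^5+\cdots$.
All $\beta_n$ are nonnegative, and $\delta_n=0$ for odd $n$.
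From~\eqref{eq:delta} we get
$$\delta_2\leq1,\qquad\delta_4\leq3,\qquad\delta_6\leq11,\qquad\delta_8\leq47,$$
whereas
$$\beta_2=1,\qquad\beta_4=3,\qquad\beta_6=11,\qquad\beta_8\geq\eps_8+u_5=\tfrac{374}9+9>47.$$
Next, the inequality $\delta_n\leq1+4\sum_{j<n}\delta_j$ gives
$\delta_{10+2i}\leq249\cdot5^i$ for $i\geq0$. Finally $\eps_{10}=21505/81>249$,
and $\eps_{n+2}\geq(13/5)^2\eps_n\geq5\eps_n$ for $n\geq10$. Hence
$\beta_n\geq\eps_n\geq\delta_n$ for $n\geq10$.

\ms

Lemma~\ref{lem:major} thus applies for every $m\geq3$, and
Theorem~\ref{theo:char} is proved.\qed

\subsection{Construction of the representation}
We prove Theorem~\ref{theo:operad} using two standard results on operads over
$\mathbb{Q}$ generated by finitely many binary operations.
\begin{itemize}
\item[(K1)] (\cite{Hof,DK}) Fix an admissible order on shuffle tree monomials
and a set $\mathcal{N}$ of monomials with two nodes. Suppose that, in the
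operad $\cQ$, every two-node monomial outside $\mathcal{N}$ is a linear
combination of smaller ones. Suppose also that the monomials whose two-node
divisors all lie in $\mathcal{N}$ are linearly independent in $\cQ$. Then $\cQ$
is quadratic and Koszul.
\item[(K2)] (\cite{GK,LV}) If $\cQ$ is Koszul, then so is its dual $\cQ^!$, and
the equivariant Euler characteristic of the Koszul complex gives
$\ch\,\cQ\,[-\ch\,\cQ^!]=-p_1$.
\end{itemize}

Consider the free Lie algebra on letters $x_i^{(s)}$ with $i,s\geq1$, where
$x_i^{(s)}$ has \emph{level} $s$ and levels add under brackets. Let $\partial$
be the derivation given by $\partial x_i^{(s)}=x_i^{(s-1)}$, with
$x_i^{(0)}=0$. Let $\cQ(n)$ be the span of the Lie monomials of level $m$ in
which each index $i\in[1..n]$ occurs once and no other index occurs.

Define $\varphi\circ_i\psi$ by substituting $\partial^{m-s}\psi$ for
$x_i^{(s)}$ in $\varphi$, with the usual renumbering of indices. This preserves
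the level. It commutes with $\partial$, because $\partial^m\psi=0$. So the
composition is associative, and $\cQ$ is an operad with unit $x_1^{(m)}$.

The characteristic of $\cQ$ is the coefficient of $z^m$ in $\Lie[zp_1/(1-z)]$,
where
$$\Lie=\sum_{k\geq1}\Lie_k=-\sum_{d\geq1}\frac{\mu(d)}d\log(1-p_d).$$
Since $1-zp_1/(1-z)=(1-z(1+p_1))/(1-z)$, that series equals
$\Lie[z(1+p_1)]-z$. Therefore $\ch\,\cQ=\Lie_m[1+p_1]$.

The space $\cQ(2)$ has the basis $\nu_j=[x_1^{(j)},x_2^{(m-j)}]$, for
$1\leq j\leq m-1$. The space $\cQ(n)$ has a basis made of the left-normed
brackets
$$
[\cdots[x_1^{(s_1)},x_{i_2}^{(s_2-s_1)}],\ldots,x_{i_n}^{(m-s_{n-1})}],
\qquad 0<s_1<\cdots<s_{n-1}<m,
$$
where $(i_2,\ldots,i_n)$ is a permutation of $[2..n]$. Consider the left comb
with leaves $1,i_2,\ldots,i_n$ and with nodes
$\nu_{j_1},\ldots,\nu_{j_{n-1}}$, read from the deepest node to the root. Its
value in $\cQ$ is $C_n$, where
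$$C_1=x_1^{(m)},\qquad C_{k+1}=[\partial^{m-j_k}C_k,\ x_{i_{k+1}}^{(m-j_k)}].$$
By induction, $C_n$ is a nonnegative combination of the brackets above with the
same $(i_2,\ldots,i_n)$ and with $s_k\leq j_k$ for all $k$. If
$j_1<\cdots<j_{n-1}$, the bracket with $s=j$ has a positive coefficient: at
each step, let all the derivatives act on the last letter. By triangularity,
these \emph{increasing} left combs form a basis of $\cQ(n)$. Moreover, any left
comb is a combination of increasing left combs of the same shape whose labels
are componentwise no larger.

Order the shuffle monomials first by their undecorated shuffle trees, using the
reverse of the path-lexicographic order. In arity $3$ the right comb is then
the largest tree. Break ties by the sum of the labels $j$, and then by any
admissible order. The resulting order is admissible.

Let $\mathcal{N}$ be the set of increasing left combs with two nodes. By the
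above, every other two-node monomial is a combination of smaller ones. The
monomials whose two-node divisors all lie in $\mathcal{N}$ are exactly the
increasing left combs. So $\cQ$ is Koszul by (K1). Set $\cP_m=\cQ^!$. By (K2),
its characteristic $g$ satisfies $\Lie_m[1-g]=-p_1$, and this equation
determines $g$ degree by degree.

Finally, let $m$ be a power of a prime $q$. Then the series $\Phi$
of~\eqref{eq:inverse} is
$$\Phi=\frac1m\bigl((1-p_q)^{m/q}-(1-p_1)^m\bigr)=-\Lie_m[1-p_1],$$
so $g=R$. This proves Theorem~\ref{theo:operad}.\qed

\ms

The space $\cP_m(n)$ is spanned by the binary phylogenetic trees on $[1..n]$
with nodes decorated by $[1..m-1]$, modulo quadratic relations. For $m=2$ there
are no relations, and we recover the permutation representation
behind~\eqref{eq:bkm}. For general $m$ and $a$, our proof of
Theorem~\ref{theo:char} shows that a representation exists but does not
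construct it.

\end{document}
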